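\documentclass[oneside,english,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GCov}{G\textup{-Cov}}
\newcommand{\MHilb}{M\textup{-Hilb}^{\underline m}}
\newcommand{\stZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
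\newcommand{\arr}{\longrightarrow}

\begin{document}

\title{Murphy's Law for Ramified Abelian Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite diagonalizable group scheme $G$ over $\Z$, the stack $\GCov$ of ramified $G$-covers and the $G$-Hilbert schemes of affine spaces are locally defined by differences of monomials. We prove that this is the only restriction on their singularities. Every scheme defined by such equations is, after multiplication by a smooth scheme, open in the $G$-Hilbert scheme of $\A^{12}$ for some cyclic $G$. Up to smooth morphisms, it also occurs in $\GCov$ for all but finitely many $G$. Finally, every affine toric variety, normal or not, occurs in the main component of a stack of cyclic covers.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper we determine which singularities appear in the moduli of abelian covers. Let $M$ be a finite abelian group and $G=\textup{D}(M)$ the diagonalizable group scheme over $\Z$ with character group $M$. A \emph{$G$-cover} of a scheme $Y$ is the spectrum of an $M$-graded $\mathcal O_Y$-algebra whose graded pieces are invertible sheaves. Pardini \cite{Pa} classified the tame covers of a smooth variety that have normal total space. The stack $\GCov$ of all covers was introduced by Tonini \cite{To}. Its \emph{main component} $\stZ_G$ is the reduced closure of the locus of torsors.

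A sequence $\underline m=m_1,\dots,m_n$ generating $M$ defines an action of $G$ on $\A^n$. The covers embedded equivariantly in $\A^n$ form the $G$-Hilbert scheme $\MHilb$. This is the toric Hilbert scheme of \cite[Section 5]{HS} for a finite grading group, and its main component is the scheme studied by Nakamura \cite{Na}. The forgetful map $\MHilb\arr\GCov$ is smooth, so the two moduli problems have the same local theory.

In small cases this theory is simple. Tonini defines an embedding dimension $h$ for covers and shows that the locus $h\le2$ is smooth. He also proves that $\GCov$ is reducible for all but finitely many $G$. Craw, Maclagan and Thomas \cite{CMT} found a reducible $G$-Hilbert scheme with $n=3$ and a non-normal main component with $n=6$. It is natural to ask how bad the singularities can be.

There is one known constraint. Call a scheme \emph{binomial} if it is $\Spec\Z[P]$ for a finitely generated commutative monoid $P$, which need not be cancellative. Equivalently, it is cut out in an affine space by differences of monomials. Call it \emph{toric} if $P$ embeds in a lattice. By \cite[Section 3.1]{To}, $\GCov$ is the quotient of a binomial scheme by a torus, and $\stZ_G$ is the quotient of a toric one. Thus Murphy's law in the sense of Vakil \cite{Va} cannot hold literally. We prove the converse to both constraints.

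We say that a scheme $X$ \emph{occurs} in a stack $\mathcal Y$ if there is a scheme with a smooth surjection to $X$ and a smooth map to $\mathcal Y$. Our main result shows that a fixed number of variables is enough.

\begin{thm*}[\ref{thm:twelve}]
Let $X$ be a binomial scheme and $n\ge12$. There are a cyclic group $M$ and a sequence $\underline m$ of length $n$ such that $\MHilb$ has an open subscheme isomorphic to $X\times W$, where $W$ is open in an affine space over $\Z$ and has a $\Z$-point. In particular $X$ occurs in the locus $h\le12$ of a stack of cyclic covers.
\end{thm*}

So cyclic subgroups of $\textup{GL}_{12}(\mathbb C)$ already have Hilbert schemes with generically non-reduced components of any multiplicity, with embedded components, and with components whose field of definition is any given cyclotomic field (\ref{ex:consequences}). The statement is false for $n\le3$ (\ref{pro:three}). We do not determine the least $n$ for which it holds.

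If $h$ is left unbounded, the choice of the group no longer matters.

\begin{thm*}[\ref{thm:large}]
Every binomial scheme occurs in $\GCov$ for all but finitely many finite diagonalizable groups $G$.
\end{thm*}

For instance $\GCov$ has a generically non-reduced component as soon as $|G|$ is large. For the main component we prove:

\begin{thm*}[\ref{thm:main}]
Every toric scheme occurs in $\stZ_G$ for some $G=\mu_N$.
\end{thm*}

The invariant divisors of $\stZ_G$ correspond to the extremal rays of the cone of subadditive functions on $M$, the group cone of \cite{KO}. Tonini asks for a description of these rays and of those along which $\stZ_G$ is smooth. By the last theorem, the singularity along such a divisor can be that of any monomial curve (\ref{rem:rays}).

The closest earlier universality results concern Hilbert schemes of points. Erman \cite{Er} proved Murphy's law for Hilbert function strata by truncating graded rings. Jelisiejew \cite{Je} proved it up to retraction for the Hilbert scheme of points of $\A^{16}$, by adjoining variables that remove unwanted tangent vectors. We use both of these general ideas. Their constructions do not apply here, because a cover must have rank exactly one in every degree: whatever is removed by a truncation has to be replaced by other monomials, which bring deformations of their own. Our main tool is a cover in four variables that makes this replacement at the cost of a smooth factor only.

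\subsection*{Table of contents.}
\emph{Section 1.} We describe the standard charts of $\MHilb$, and the charts obtained by placing one cover on top of another. We also put binomial equations in a normal form.

\emph{Section 2.} We show that four extra variables allow us to discard relations from a chart. We then find a chart in eight variables whose relations contain every system in normal form.

\emph{Section 3.} We treat arbitrary groups of large order by a probabilistic construction.

\emph{Section 4.} We study the main component.

\section*{Notations}

Rings and monoids are commutative. Monoids are written multiplicatively, except for submonoids of $\Z^d$. We use R\'edei's theorem that a finitely generated commutative monoid is finitely presented. Monomials have non-negative exponents, and a Laurent monomial is written in lowest terms as $\ell=\ell^+/\ell^-$.

We grade $R[x_1,\dots,x_n]$ by $\deg x_i=m_i$. An $R$-point of $\MHilb$ is a graded quotient of this ring whose pieces are invertible $R$-modules. We use the following facts from \cite[Sections 3.1, 3.2 and 4.4]{To}.
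\begin{itemize}
\item The forgetful map $\vartheta\colon\MHilb\arr\GCov$ is smooth.
\item A cover is a torsor if and only if its graded pieces are locally generated by units.
\item A cover of a field has $h\le i$ if it is generated by homogeneous elements of which at most $i$ are non-units.
\item The locus $h\le2$ is contained in $\stZ_G$.
\end{itemize}

\section{Charts of the equivariant Hilbert scheme}

This section collects three constructions used in the rest of the paper. The first is a form of the known binomial equations of a toric Hilbert scheme, see \cite{SST} and \cite[Section 5]{HS}.

\subsection{The monoid of a staircase.}

\begin{defn}
A \emph{staircase} for $(M,\underline m)$ is a set $\Gamma$ of monomials, closed under taking divisors, which contains exactly one monomial of each degree. We write $\hat u$ for the element of $\Gamma$ with the same degree as $u$. We denote by $H_\Gamma\subseteq\MHilb$ the open subscheme where $\Gamma$ is a basis.

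Let $L$ be the group of Laurent monomials of degree $0$, and set
\[
\cR=\{u/\hat u\mid u\text{ a monomial}\}=\{\ell\in L\mid\ell^-\in\Gamma\}.
\]
The monoid $P_\Gamma$ has generators $t(\ell)$ for $\ell\in\cR$. Its relations are $t(1)=1$ and
\begin{equation}\label{eq:rel}
t(u/\hat u)=t(u/u')\,t(u'/\hat u)\quad\text{for all monomials }u,u'\text{ with }u/u'\in\cR.
\end{equation}
There is a homomorphism $P_\Gamma\arr L$ sending $t(\ell)$ to $\ell$.
\end{defn}

\begin{prop}\label{pro:chart}
We have $H_\Gamma\simeq\Spec\Z[P_\Gamma]$, and the universal ideal is generated by the binomials $\ell^+-t(\ell)\ell^-$. The monoid $P_\Gamma$ is generated by the finitely many $t(u/\hat u)$ with $u\in\bigcup_ix_i\Gamma$.
\end{prop}

\begin{proof}
Let $A\in H_\Gamma(R)$. For $\ell\in\cR$ there is a unique $t(\ell)\in R$ with $\ell^+=t(\ell)\ell^-$ in $A$. Then $u=t(u/u')u'$ whenever $u/u'\in\cR$, and \eqref{eq:rel} follows.

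Conversely let $t\colon P_\Gamma\arr(R,\cdot)$ be given. The elements $f_u=u-t(u/\hat u)\hat u$ span a graded complement to the span of $\Gamma$. For any monomial $v$, relation \eqref{eq:rel} for the pair $vu,v\hat u$ gives $vf_u=f_{vu}-t(u/\hat u)f_{v\hat u}$. So this complement is an ideal, and the two constructions are inverse to each other.

Finally, if $u=x_iv$ then $t(u/\hat u)=t(v/\hat v)\,t(x_i\hat v/\hat u)$. The last claim follows by induction.
\end{proof}

\subsection{Towers of covers.}
For $i=1,2$ let $\Gamma_i$ be a staircase for a group $M_i$, in disjoint sets of variables. Let $L_2$ be the group of degree $0$ Laurent monomials in the second set, and fix a homomorphism $\delta\colon L_2\arr M_1$.

Define $M$ as the group of Laurent monomials in all the variables modulo the elements $\ell/u$, where $\ell\in L_2$ and $u$ is a Laurent monomial of degree $\delta(\ell)$ in the first set. There is an exact sequence $0\arr M_1\arr M\arr M_2\arr0$. Hence the set of products $\Gamma=\Gamma_1\Gamma_2$ is a staircase for $M$.

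\begin{prop}\label{pro:tower}
The $R$-points of $H_\Gamma$ correspond naturally to the pairs $(B,t)$, where $B\in H_{\Gamma_1}(R)$ and $t\colon P_{\Gamma_2}\arr(B,\cdot)$ is a homomorphism with $t(\ell)\in B_{\delta(\ell)}$ for all $\ell$.
\end{prop}

\begin{proof}
Given $A\in H_\Gamma(R)$, the subalgebra $B=\bigoplus_{m\in M_1}A_m$ has basis $\Gamma_1$, and $A$ is free over $B$ with basis $\Gamma_2$. So $A$ is a $B$-point of $H_{\Gamma_2}$, and \ref{pro:chart} gives $t$. The equation $\ell^+=t(\ell)\ell^-$ forces $t(\ell)$ to have degree $\delta(\ell)$.

Conversely a pair $(B,t)$ defines a $B$-algebra with basis $\Gamma_2$, whose equations are $M$-homogeneous. It has basis $\Gamma$ over $R$.
\end{proof}

\subsection{A normal form for binomial equations.}

\begin{defn}
Let $K$ be a finite simple graph with totally ordered vertices. The scheme $Y_K$ has a coordinate $t_{vw}$ for each edge $v<w$, and an equation $t_{uv}t_{vw}=t_{uw}$ for each triangle $u<v<w$ of $K$.
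\end{defn}

\begin{lem}\label{lem:graph}
For every binomial scheme $X$ there is a graph $K$ such that $Y_K$ has an open subscheme isomorphic to $X\times\Gm^r$ for some $r$.
\end{lem}

\begin{proof}
Write $X=\Spec\Z[P]$ and choose a finite presentation of $P$. Let $F\subseteq P$ consist of $1$, the generators, and the initial segments of all words in the relations. Then $P$ is presented by symbols $[p]$ for $p\in F$, with $[1]=1$ and $[p][q]=[pq]$ whenever $p,q,pq\in F$. Let $\Theta$ be the set of triples $\tau=(\tau_{01},\tau_{12},\tau_{02})\in F^3$ with $\tau_{01}\tau_{12}=\tau_{02}$, and put $\tau_{ji}=\tau_{ij}$.

The vertices of $K$ form three classes $V_0<V_1<V_2$, each ordered arbitrarily. The class $V_i$ consists of a vertex $o_i$, vertices $\tau^i$ for $\tau\in\Theta$, and vertices $p^{ij}$ for $p\in F$ and $j\ne i$. There are two kinds of edges.
\begin{itemize}
\item \emph{Inner edges.} Join $o_i$ to every other vertex of $V_i$, and join $\tau^i$ to $p^{ij}$ when $\tau_{ij}=p$.
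\item \emph{Outer edges with label $p$.} For $i<j$ join $p^{ij}$ to $p^{ji}$. When $\tau_{ij}=p$, also join $\tau^i$ to $\tau^j$ and to $p^{ji}$.
\end{itemize}
The triangles meeting all three classes are the $\tau^0\tau^1\tau^2$. A triangle meeting exactly two classes has an inner edge $\tau^ip^{ij}$ and its third vertex in $V_j$, so both its outer edges have label $p$. Moreover, for $i<j$, the triangles $\tau^i\tau^jp^{ji}$ and $\tau^ip^{ij}p^{ji}$ link every edge with label $p$ between $V_i$ and $V_j$ to the edge $p^{ij}p^{ji}$.

The edges at the $o_i$, together with $1^{01}1^{10}$ and $1^{12}1^{21}$, form a spanning tree. Let $Y'\subseteq Y_K$ be the closed subscheme where their coordinates equal $1$. The rescaling $t_{vw}\mapsto g_v^{-1}t_{vw}g_w$, with $g_{o_0}=1$, identifies $Y'\times\Gm^r$ with the open subscheme where these coordinates are invertible.

On $Y'$ the triangles through the $o_i$ make all inner coordinates equal to $1$. What remains are coordinates $[p]_{01},[p]_{12},[p]_{02}$ subject to
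\[
[1]_{01}=[1]_{12}=1,\qquad[p]_{01}[q]_{12}=[pq]_{02}\quad(p,q,pq\in F).
\]
Taking $p=1$ or $q=1$ identifies the three copies of each symbol. Hence $Y'\simeq X$.
\end{proof}

\section{The locus $h\le12$}

In this section we prove the main theorem using a tower with two levels. The upper level, in eight variables, supplies many relations. The lower level, in four variables, decides which of them are imposed.

\subsection{A family of covers generated in four degrees.}

\begin{notation}\label{not:D}
Let $\Sigma\subseteq\N^2$ be a finite non-empty set of pairwise incomparable points with positive even coordinates. Let $D$ be the set of $\rho\in\N^2$ with $\rho\le\sigma$ for some $\sigma\in\Sigma$, and let $C$ be the set of minimal points of $\N^2\setminus D$. Each coordinate of a point of $C$ is zero or odd. Define $p,q\ge3$ by $(p,0),(0,q)\in C$.

Given integers $a,b>p+q$, put $\lambda=(a,b)$. Let $\Lambda\subseteq\Z^2$ be generated by $(a+p,-q)$ and $(-p,b+q)$, whose sum is $\lambda$. The group $M_1=\Z^2/\Lambda$ has order $ab+aq+bp$. Take variables $z_1,z_2,\bar z_1,\bar z_2$ of degrees $e_1,e_2,-e_1,-e_2$. For $\rho\in\Z^2$ set
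\[
\langle\rho\rangle=\prod_{i=1,2}z_i^{\max(\rho_i,0)}\,\bar z_i^{\max(-\rho_i,0)}.
\]
\end{notation}

The L-shaped set $T_0=([-a,p-1]\times[-b,q-1])\setminus\N^2$ is a system of representatives of $M_1$. Indeed it has $|M_1|$ elements. Also, in any coset, a point $\ge-\lambda$ with least coordinate sum lies in $T_0$, since otherwise we could subtract one of the three vectors above. Therefore
\[
T=\bigl(T_0\setminus(D-\lambda)\bigr)\cup D
\]
is a system of representatives too. The set $\Gamma_1=\{\langle\rho\rangle\mid\rho\in T\}$ is a staircase: looking at the four quadrants, one sees that it consists of the monomials divisible by none of
\begin{equation}\label{eq:gens}
z_1\bar z_1,\quad z_2\bar z_2,\quad\langle\rho\rangle\ (\rho\in C),\quad\langle\sigma-\lambda\rangle\ (\sigma\in\Sigma),\quad\bar z_2^{\,b+1},\quad\bar z_1^{\,a+1}.
\end{equation}

\begin{lem}\label{lem:four}
The scheme $H_{\Gamma_1}$ has an open subscheme $V$, isomorphic to an open neighbourhood of the zero section in an affine space over $\Z$, over which the following monomials vanish in the universal algebra:
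\[
z_1\bar z_1,\qquad\bar z_1^{\,a+2},\qquad\langle\rho\rangle\ \text{ for }\rho\in\N^2\setminus(D\cup C).
\]
\end{lem}

\begin{proof}
Let $R$ be the polynomial ring over $\Z$ in $g,g'$ and $s_\rho$ for $\rho\in C\cup\Sigma$. Let $E$ be the set of points in the first column of the table. The second column gives their representatives in $T$.
\[
\begin{array}{l|l|l}
\rho&\hat\rho&c_\rho\\ \hline
\rho\in C&\rho-\lambda&s_\rho\\
\sigma-\lambda,\quad\sigma\in\Sigma&\sigma&s_\sigma\\
(-i,-b-1),\quad0\le i\le a-p&(-i-p,\,q-1)&g\\
(p,-1)&(-a,\,q-1)&g\,s_{(p,0)}\\
(-a-1,-j),\quad0\le j\le b-q&(p-1,\,-j-q)&g'\\
(-1,q)&(p-1,\,-b)&g's_{(0,q)}
\end{array}
\]
The set of monomials $\langle\rho\rangle$ with $\rho\in T\cup E$ is closed under taking divisors. Let $B^+$ be the quotient of $R[z_1,z_2,\bar z_1,\bar z_2]$ by all other monomials. We claim that the elements $f_\rho=\langle\rho\rangle-c_\rho\langle\hat\rho\rangle$, for $\rho\in E$, span an ideal of $B^+$.

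By parity, no point $\sigma+e_i$ with $\sigma\in\Sigma$ lies in $C$. Hence, in the first two rows, every variable kills both terms of $f_\rho$, apart from the products
\begin{align*}
\bar z_2f_{(p,0)}&=f_{(p,-1)}-s_{(p,0)}f_{(p-a,-b-1)},\\
\bar z_1f_{(0,q)}&=f_{(-1,q)}-s_{(0,q)}f_{(-a-1,q-b)}.
\end{align*}
In the third row, $\bar z_1$ sends each $f_\rho$ to the next and kills the last, while the other variables kill both terms. In the fourth row every variable kills both terms. The last two rows are symmetric to these. This proves the claim.

The quotient of $B^+$ by this ideal has basis $\Gamma_1$, and the monomials in the statement vanish in it. It defines a map $\iota\colon\Spec R\arr H_{\Gamma_1}$. The coefficients $t(u/\hat u)$ of the monomials $u$ in \eqref{eq:gens}, other than the first two, define a map $\pi\colon H_{\Gamma_1}\arr\Spec R$ with $\pi\iota=\textup{id}$.

Consider an algebra in $H_{\Gamma_1}$, over any ring, which $\pi$ sends to the zero section. In it $z_1\bar z_1$ is a scalar $\alpha$, and $\alpha z_1^{p-1}=z_1^p\bar z_1=0$. Since $z_1^{p-1}\in\Gamma_1$, we get $\alpha=0$. In the same way $z_2\bar z_2=0$, so all of \eqref{eq:gens} vanishes. Thus the scheme-theoretic preimage of the zero section is $\Spec\Z$, and $\pi$ is unramified near it. A section of an unramified map is an open immersion. So $\iota$ is an open immersion near the zero section.
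\end{proof}

\subsection{Discarding relations.}
Let $\Gamma$ be a staircase for $M$ in $n$ variables. Suppose that $\delta\colon L\arr(2\Z)^2$ is a homomorphism such that $\delta(\ell)$ has positive coordinates for all $\ell\in\cR\setminus\{1\}$. We regard $\delta$ also as a grading of $P_\Gamma$. Then $P_\Gamma$ is generated by its finitely many \emph{atoms}, the elements $\ne1$ that are not products of two elements $\ne1$. In a non-trivial relation between products of atoms, each side has at least two factors.

\begin{defn}
For $D$ as in \ref{not:D}, the monoid $P_{\Gamma,D}$ has one generator for each atom of $P_\Gamma$. Its defining relations are the relations that hold between these in $P_\Gamma$ and whose $\delta$-degree lies in $D$.
\end{defn}

\begin{prop}\label{pro:select}
There are a prime $N>|M|$ and an equivariant Hilbert scheme for $M\times\Z/N\Z$, in $n+4$ variables, with an open subscheme isomorphic to $V\times\Spec\Z[P_{\Gamma,D}]$. Here $V$ is as in \ref{lem:four}.
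\end{prop}

\begin{proof}
Fix a finite presentation of $P_\Gamma$ on its atoms, by non-trivial relations. Since $D$ is closed downwards, those with degree in $D$ present $P_{\Gamma,D}$. Let $\kappa\ge p+q$ bound the coordinates of the degrees of all atoms and of all these relations.

Choose $a>\kappa+1$ with $a+p$ prime. By Dirichlet's theorem there is $b>\kappa+1$ such that $N=b(a+p)+aq$ is a prime greater than $|M|$. Apply \ref{pro:tower} to $\Gamma_1$, $\Gamma_2=\Gamma$ and the map $L\arr\Z^2\arr M_1$ induced by $\delta$. The resulting group is $M\times\Z/N\Z$, because the orders are coprime.

Let $B\in V(R)$. For $\rho\in[1,\kappa]^2$, the piece of $B$ of degree $\rho$ has basis
\[
v_\rho=\begin{cases}z_1^{\rho_1}z_2^{\rho_2}&\text{if }\rho\in D,\\ \bar z_1^{\,a-\rho_1}\bar z_2^{\,b-\rho_2}&\text{if }\rho\notin D.\end{cases}
\]
A point of the tower over $B$ therefore sends each atom $\gamma$ to $r_\gamma v_{\delta(\gamma)}$, with $r_\gamma\in R$, in such a way that the chosen relations hold in $B$.

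Consider one side $\gamma_1\cdots\gamma_k$ of a chosen relation of degree $\rho$, so that $k\ge2$. Put $v=\prod_iv_{\delta(\gamma_i)}$. If $\rho\in D$ then $v=v_\rho$, and the relation holds in $B$ exactly when it holds for the $r_\gamma$. If $\rho\notin D$ then $v=0$ by \ref{lem:four}, as follows.
\begin{itemize}
\item If all the $\delta(\gamma_i)$ lie in $D$, then $v=\langle\rho\rangle$, and $\rho\notin C$ by parity.
\item If some lie in $D$ and some do not, then $z_1\bar z_1$ divides $v$.
\item If none lies in $D$, then the exponent of $\bar z_1$ in $v$ is at least $2a-\kappa\ge a+2$.
\end{itemize}
So a relation of degree outside $D$ imposes no condition. The part of the tower over $V$ is $V\times\Spec\Z[P_{\Gamma,D}]$.
\end{proof}

\subsection{A chart in eight variables.}

\begin{notation}
Fix primes $d<d'$ and distinct primes $N,N'>2(d+d')$. Define six additive functions on Laurent monomials in eight variables by the table
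\[
\begin{array}{c|cccc|cccc}
&x_0&x_1&\bar x_0&\bar x_1&y_0&y_1&\bar y_0&\bar y_1\\ \hline
s&1&1&1&1&0&0&0&0\\
\xi&1&1&0&0&0&0&0&0\\
I&0&1&0&1&0&1&0&0\\ \hline
s'&0&0&0&0&1&1&1&1\\
\xi'&0&0&0&0&1&1&0&0\\
I'&0&0&0&0&0&1&0&1
\end{array}
\]
The entry $I(y_1)=1$ is the only link between the two halves. We grade by the cyclic group $M=\Z/N\Z\times\Z/d\Z\times\Z/N'\Z\times\Z/d'\Z$, with
\[
\deg=(s-2I,\ \xi-I,\ s'-2I',\ \xi'-I').
\]
The degrees of $x_0$ and $y_0$ generate $M$. Put $w=(s',I',s,I)$. A monomial is \emph{light} if its $w$ is lexicographically least among the monomials of its degree. Finally put
\[
X_i=x_0^{d-i}x_1^i,\quad\bar X_i=\bar x_0^{d-i}\bar x_1^i,\quad Y_j=y_0^{d'-j}y_1^j,\quad\bar Y_j=\bar y_0^{d'-j}\bar y_1^j.
\]
\end{notation}

\begin{lem}\label{lem:eight}
The following hold.
\begin{enumerate}
\item Divisors of light monomials are light. None of $x_0\bar x_1$, $x_1\bar x_0$, $y_0\bar y_1$, $y_1\bar y_0$ is light.
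\item In each degree exactly one monomial minimizes $(w,\xi',\xi)$ lexicographically. These monomials form a staircase $\Gamma$.
\item If $u$ is light and $u\notin\Gamma$, then $\xi(u/\hat u)/d$ and $\xi'(u/\hat u)/d'$ are non-negative integers, not both zero.
\item If $0<i<i+j<d$, the light monomials with the degree of $X_iY_j$ are exactly
\[
X_iY_j,\qquad\bar X_iY_j,\qquad X_{i+j}\bar Y_j,\qquad\bar X_{i+j}\bar Y_j.
\]
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ The first claim follows from additivity. The first three quadrics have the degree of $1$, and the fourth has the degree of $x_1\bar x_1$. In each case the second monomial has smaller $w$.

$(2)$ Take two minimizers. Their ratio has $s'=\xi'=I'=0$, so its part in the last four variables is a power of $y_0\bar y_1/y_1\bar y_0$. By $(1)$ this power is trivial. The ratio is then a power of $x_0\bar x_1/x_1\bar x_0$, and is trivial for the same reason. By additivity, divisors of minimizers are minimizers.

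$(3)$ The two numbers are integers because $u/\hat u$ has degree $0$ and $w=0$. By $(2)$ the second is non-negative and they do not both vanish. Replacing a factor $x_i$ by $\bar x_i$, or conversely, changes $\xi$ by one and preserves $w$ and $\xi'$. Since $0\le\xi(u)\le s(\hat u)$, such replacements turn $\hat u$ into a monomial $u'$ with $\xi(u')=\xi(u)$. It has the same degree as $\hat u$, so $\xi(u)\ge\xi(\hat u)$ by minimality.

$(4)$ The four monomials have the same degree and $w=(d',j,d,i+j)$. Take any monomial of this degree whose $w$ is at most this value. Then $|s'-2I'|\le s'\le d'$, so the congruence $s'-2I'\equiv d'-2j$ modulo $N'$ is an equality. Hence $s'=d'-2e$ and $I'=j-e$ for some integer $e\ge0$. The last component of the degree shows that $d'$ divides $\xi'+e$. As $e\le\xi'+e\le d'-e$, we get $e=0$ and $\xi'\in\{0,d'\}$.

It follows that $s\le d$ and $-d-2d'\le s-2I\le d$. The same argument, modulo $N$ and $d$, gives $s=d$, $I=i+j$ and $\xi\in\{0,d\}$. The four choices of $(\xi,\xi')$ give the four monomials listed.
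\end{proof}

By $(3)$, a light monomial with $\xi<d$ and $\xi'<d'$ belongs to $\Gamma$. So for $0<i<i+j<d$ the monomials $\bar X_i$, $\bar X_{i+j}\bar Y_j$ and $x_1^j\bar Y_j$ belong to $\Gamma$, as do their divisors. We obtain elements of $P_\Gamma$
\[
c_i=t(X_i/\bar X_i),\qquad a_j=t(x_0^jY_j/x_1^j\bar Y_j),\qquad b_j=t(\bar x_0^jY_j/\bar x_1^j\bar Y_j),
\]
and likewise $c_{i+j}$. They are pairwise distinct, since their images in $L$ are.

\begin{prop}\label{pro:web}
Let $\Pi$ be any non-empty set of pairs $(i,j)$ with $0<i<i+j<d$. Then $\delta$ and $D$ can be chosen so that $P_{\Gamma,D}$ is presented by generators which include the $c_i,a_j,b_j$, subject only to
\begin{equation}\label{eq:web}
c_ib_j=a_jc_{i+j}\qquad\text{for }(i,j)\in\Pi.
\end{equation}
\end{prop}

\begin{proof}
For $\ell=u/\hat u\in\cR$ we have $w(\ell)\ge0$ lexicographically, with equality exactly when $u$ is light. Choose a finite set $\cR_0\subseteq\cR\setminus\{1\}$ such that $t(\cR_0)$ generates $P_\Gamma$. There is an integral linear form $\omega$ on $\Z^4$ which is positive on the non-zero vectors of $w(\cR_0)$. After scaling $\omega$, the homomorphism
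\[
\nu=\xi/d+\xi'/d'+\omega\circ w\colon L\arr\tfrac1{dd'}\Z
\]
is at least $1$ on $\cR_0$; for the elements with $w=0$ this is \ref{lem:eight}$(3)$. Hence $\nu\ge1$ on $P_\Gamma\setminus\{1\}$, and so on $\cR\setminus\{1\}$. The $c_i,a_j,b_j$ have $\nu=1$ and are therefore atoms.

Only finitely many elements of $P_\Gamma$ have $\nu=2$. Let $F$ be their image in $L$. It contains
\[
\ell_{ij}=X_iY_j/\bar X_{i+j}\bar Y_j.
\]
Choose a homomorphism $\phi\colon L\arr\Z$ which is injective on $F$, and put
\[
\delta=2(e\nu+\phi,\ e\nu-\phi),\qquad\Sigma=\{\delta(\ell_{ij})\mid(i,j)\in\Pi\}.
\]
Here $e$ is a multiple of $dd'$, so large that both coordinates of $\delta$ are positive on $\cR_0$, hence on $\cR\setminus\{1\}$. All points of $\Sigma$ have coordinate sum $8e$, so they are incomparable.

A non-trivial relation between atoms has $\nu\ge2$. If its degree lies in $D$, then $\nu=2$ and its degree lies in $\Sigma$. By the choice of $\phi$, its image in $L$ is then $\ell_{ij}$ for some $(i,j)\in\Pi$. It remains to find all relations with this image.

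A word in the generators $t(\ell)$, $\ell\ne1$, with image $\ell_{ij}$ has length at most two. So the only non-trivial relations \eqref{eq:rel} that apply to such words are those with $u/\hat u=\ell_{ij}$. In that case $u=vX_iY_j$ and $\hat u=v\bar X_{i+j}\bar Y_j$ for a monomial $v$, and both are light. Now $X_iY_j$ is divisible by all four unbarred variables, and $\bar X_{i+j}\bar Y_j$ by all four barred ones. Thus $v=1$ by \ref{lem:eight}$(1)$.

Since $w(u)\ge w(u')\ge w(\hat u)$, the monomial $u'$ in \eqref{eq:rel} is light as well. By \ref{lem:eight}$(4)$ the non-trivial choices are $u'=\bar X_iY_j$ and $u'=X_{i+j}\bar Y_j$. They give $t(\ell_{ij})=c_ib_j$ and $t(\ell_{ij})=a_jc_{i+j}$. So \eqref{eq:web} holds, and it is the only relation between atoms with image $\ell_{ij}$.
\end{proof}

\subsection{Universality.}

\begin{thm}\label{thm:twelve}
Let $X$ be a binomial scheme and $n\ge12$. There are a cyclic group $M$ and a sequence $\underline m$ of length $n$ such that $\MHilb$ has an open subscheme isomorphic to $X\times W$, where $W$ is open in an affine space over $\Z$ and has a $\Z$-point.
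\end{thm}

\begin{proof}
Take $K$ as in \ref{lem:graph}, with vertices $1,\dots,r$. For an edge $v<w$ put $n_{vw}=2^w-2^v$. These positive integers are distinct, and $n_{uv}+n_{vw}=n_{uw}$. Choose $d>2^r$ and apply \ref{pro:web} to
\[
\Pi=\{(1,n_{vw})\mid v<w\text{ an edge}\}\cup\{(1+n_{uv},n_{vw})\mid u<v<w\text{ a triangle}\}.
\]
In $\Spec\Z[P_{\Gamma,D}]$ invert $c_1$ and all the $a_{n_{vw}}$, and replace the coordinate $b_{n_{vw}}$ by $t_{vw}=b_{n_{vw}}/a_{n_{vw}}$. The relations attached to edges read $c_{1+n_{vw}}=c_1t_{vw}$, and they eliminate distinct coordinates. Those attached to triangles then become $t_{uv}t_{vw}=t_{uw}$. So this open subscheme is the product of $Y_K$, a torus and an affine space.

The case $n=12$ now follows from \ref{lem:graph} and \ref{pro:select}. The group obtained has squarefree order, so it is cyclic. Adding a variable of any degree, while keeping the same staircase, multiplies the chart by $\A^1$. This gives all $n\ge12$.
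\end{proof}

The degree of the thirteenth variable is arbitrary, so for $n\ge13$ we may require $G\subseteq\textup{SL}_n$.

\begin{example}\label{ex:consequences}
Let $J\subseteq\Z[x_1,\dots,x_r]$ be a non-zero monomial ideal. Let $P$ be the monoid of monomials in which all those lying in $J$ are identified. Their common class is idempotent, and $\Z[P]\simeq\Z\times\Z[x_1,\dots,x_r]/J$. The ideals $(x_1^k)$ and $(x_1^2,x_1x_2)$ give components of multiplicity $k$ and embedded components.

For $P=\Z/k\Z$ we get an open subscheme $\mu_k\times W$. Over $\Q$ it is smooth and has geometric components with field of definition $\Q(\zeta_k)$. Its fibres at the primes dividing $k$ are nowhere reduced.
\end{example}

Some lower bound on $n$ is necessary. The next proof adapts the argument of Herzog \cite{He} for semigroups with three generators.

\begin{prop}\label{pro:three}
If $n\le3$, the fibres of $\MHilb$ over $\Z$ have dimension at most $3$. In particular a toric scheme whose generic fibre is a fourfold with an isolated singular point does not occur in it.
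\end{prop}

\begin{proof}
By adding variables we may assume $n=3$. Let $A$ be a point over an algebraically closed field. Each variable is a unit or nilpotent in $A$. If one is a unit then $h\le2$. So $A$ lies in the closure of the space of free orbits, which has dimension $3$.

Assume all three are nilpotent. There are finitely many possibilities for the set of monomials that are non-zero in $A$, and we fix it. For each variable $x$, take the least positive non-zero power $x^a$, if there is one, which has the same degree as a non-zero monomial $v$ prime to $x$. Record one such relation $x^a=cv$. Let $J$ be generated by these relations and by the vanishing monomials. We show that any two non-zero monomials $u\ne u'$ of the same degree are proportional modulo $J$. Then $A$ is determined by at most three scalars.

Argue by induction on the greatest length of a non-zero monomial of the given degree. If $u,u'$ share a variable, cancel it. Otherwise, as neither is $1$, one of them is a power of a single variable; say $u$ is a power of $x$. The relation for $x$ turns $u$ into a monomial $u_1$ involving another variable $y$. If $y$ divides $u'$, we are in the previous case. If not, $u'$ is a power of the third variable, whose relation turns it into a monomial sharing a variable with $u$ or $u_1$.

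The last claim holds because smooth maps preserve the codimension of the singular locus.
\end{proof}

\section{Groups of large order}

Towers are of no use for groups of prime order. In this section we instead realize $Y_K$ by an algebra occupying a bounded set of degrees. We then fill the other degrees with generators and products chosen at random. We fix the graph $K$ throughout, and ``bounded'' and ``large'' refer to constants depending only on $K$.

\subsection{The choice of degrees.}
Take a variable $z$ and variables $x_v,\bar x_v$ for the vertices $v$ of $K$. For a clique $\sigma$ of $K$, possibly empty, put $x_\sigma=\prod_{v\in\sigma}x_v$. Let $\cA$ be the set of all monomials
\[
x_\sigma,\qquad zx_\sigma,\qquad x_{\sigma,v}=x_\sigma\bar x_v/x_v\quad(v\in\sigma).
\]
A monomial in these variables lies in $\cA$ if and only if all its quadratic divisors do.

\begin{lem}\label{lem:degrees}
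If $|M|$ is large, these variables can be given degrees in $M$ with the following properties, where $\Delta=\deg\cA$ and $\Delta^*=\Delta\setminus\{0\}$.
\begin{enumerate}
\item Distinct elements of $\cA$ have the same degree exactly when they have the form $x_{\sigma,v}$, $x_{\sigma,w}$.
\item A quadratic monomial outside $\cA$ with degree in $\Delta^*$ is $\bar x_v\bar x_w$ for an edge $vw$, and has the degree of $x_vx_w$.
\item At most $|M|/10$ elements $s\in M$ satisfy $2s\in\Delta^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $M$ has a quotient $\bar M$ which is cyclic of large order or elementary abelian of large rank. Choose $e_v,e,e'\in M$ whose images are distinct small powers of $3$ in the first case, and independent in the second. Then any relation between their images with coefficients in $[-2,2]$ has only even coefficients.

Put $\deg x_v=e_v$, $\deg\bar x_v=e_v+e$ and $\deg z=e'$. In terms of $e_v,e,e'$, the elements of $\cA$ have coefficients in $\{0,1\}$ and quadratic monomials have coefficients in $\{0,1,2\}$. Comparing parities gives $(1)$ and $(2)$.

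The elements of $\Delta^*$ are non-zero in $\bar M$, and a non-zero element of $\bar M$ is the double of at most two elements. So the proportion in $(3)$ is at most $2|\Delta|/|\bar M|$.
\end{proof}

\begin{lem}\label{lem:random}
If $|M|$ is large, there are a set $S\subseteq M$ and a simple graph $\cG$ on $S$ with the following properties, where $T=M\setminus(\Delta\cup S)$.
\begin{enumerate}
\item $S$ is disjoint from $\Delta+\Delta$ and $\Delta-\Delta$, and $S+S$ is disjoint from $\Delta^*$. The two ends of each edge have sum in $T$.
\item For $c\in T$ and $y\in M$, there is an edge $\{s,s'\}$ with $s+s'=c$ such that $\{y,s\}$ is not an edge.
\item For $c\in S\cup\{0\}$ and $y\in M\setminus\{0,c\}$, there is $s\in S$ such that $y+s\in T$, the pair $\{y,s\}$ is not an edge and, if $c\ne0$, the pair $\{c,s\}$ is an edge.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a subset $S_0\subseteq M$ and a graph $\cG_0$ on $M$ by tossing an independent fair coin for each element and each pair. Let $S$ consist of the $s\in S_0$ outside $(\Delta+\Delta)\cup(\Delta-\Delta)$ for which $\Delta^*-s$ is disjoint from $S_0$. Let $\cG$ consist of the edges of $\cG_0$ with both ends in $S$ and sum in $T$. Then $(1)$ holds.

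For $(2)$ it suffices that, for every $c\notin\Delta$ and $y\in M$, some $s$ satisfies
\begin{equation}\label{eq:event1}
s,\,c-s\in S,\qquad\{s,c-s\}\in\cG_0,\qquad\{y,s\}\notin\cG_0.
\end{equation}
For $(3)$ it suffices that, for all distinct non-zero $c,y$, some $s$ satisfies
\begin{equation}\label{eq:event2}
s\in S,\qquad c+s,\,y+s\notin S_0\cup\Delta,\qquad\{c,s\}\in\cG_0,\qquad\{y,s\}\notin\cG_0.
\end{equation}
The case $c=0$ of $(3)$ follows by using any auxiliary $c$.

Fix $c,y$. Exclude the $s$ with $2s\in\Delta^*$, or $2(c-s)\in\Delta^*$, or $2s=c$. Since $c\ne0$, the last condition excludes at most half of $M$, so at least $3|M|/10$ values remain. For all but boundedly many of these, each event above is ensured by prescribing consistent values for a bounded number of coins. Its probability is therefore bounded below by a positive constant.

The coins involved belong to elements of the form $\pm s+\text{constant}$ and to pairs containing $s$. So each coin is involved for boundedly many $s$, and a positive proportion of the $s$ give mutually independent events. The probability that all of them fail decays exponentially in $|M|$. There are at most $2|M|^2$ requirements, so all hold with positive probability.
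\end{proof}

\subsection{The local structure of the stack.}

\begin{thm}\label{thm:large}
Every binomial scheme occurs in $\GCov$ for all but finitely many finite diagonalizable groups $G$.
\end{thm}

\begin{proof}
By \ref{lem:graph} it suffices to show that $Y_K$ occurs in some $H_\Gamma$ for every large $M$. Use \ref{lem:degrees} and \ref{lem:random}, and add a variable $f_s$ of degree $s$ for each $s\in S$. All the variables have non-zero degree.

Call a quadratic monomial \emph{external} if it is not in $\cA$, and \emph{marked} if it is $f_sf_{s'}$ for an edge of $\cG$. Let $\cQ$ be the set of external monomials with degree in $T$; it contains the marked ones. Let $\Gamma$ consist of the $x_\sigma$, the $zx_\sigma$, the $x_{\sigma,\max\sigma}$, the $f_s$, and one marked monomial of each degree in $T$. This is a staircase. Let $Z\subseteq H_\Gamma$ be the closed subscheme where all monomials outside $\cA^+=\cA\cup\{f_s\}_{s\in S}\cup\cQ$ vanish.

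\emph{We have $Z\simeq Y_K\times\A^{\cQ\setminus\Gamma}$.} A point of $Z$ is a choice of scalars $t_u$, for $u\in\cA^+\setminus\Gamma$, such that the $u-t_u\hat u$ span an ideal in the monomial algebra with basis $\cA^+$. For $u\in\cQ$, every variable kills both $u$ and $\hat u$, so $t_u$ is arbitrary.

For an edge $v<w$ of $K$, write the corresponding equation as $\bar x_vx_w=t_{vw}x_v\bar x_w$. It forces $x_{\sigma,v}=t_{vw}x_{\sigma,w}$ whenever $v\in\sigma$ and $w=\max\sigma$, which determines all remaining scalars. Both terms of this last equation are killed by every variable except the $x_{w'}$ that enlarge $\sigma$ to a clique. Multiplication by $x_{w'}$ gives no condition if $w'<w$, and gives $t_{vw}t_{ww'}=t_{vw'}$ if $w'>w$. These are the equations of $Y_K$.

Let $Z_0\simeq Y_K$ be the section on which $t_u=1$ for marked $u$, and $t_u=0$ for the other $u\in\cQ$.

\emph{The schemes $Z$ and $H_\Gamma$ agree near $Z_0$.} Let $(R,\mathfrak m)$ be the local ring of $H_\Gamma$ at a point of $Z_0$, and let $\mathfrak b$ be the ideal of $Z$. We must show $\mathfrak b=0$. By Nakayama's lemma we may replace $R$ by $R/\mathfrak m\mathfrak b$. Let $A$ be the universal algebra over this ring. We proceed in three steps.

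$(a)$ An unmarked $u\in\cQ$ is killed by every variable $y$. Indeed $u=t_u\hat u$ with $t_u\in\mathfrak m$, and $\hat uy\in\mathfrak bA$.

$(b)$ An external $u\notin\cQ$ vanishes. Write $u=yy'=t\hat u$, where $y,y'$ are variables, and put $c=\deg u$. Suppose first that $c\in S\cup\{0\}$. Take $s$ as in \ref{lem:random}$(3)$ for $c$ and $\deg y$. Then $yf_s\in\cQ$ is unmarked, so $uf_s=0$ by $(a)$. On the other hand $\hat uf_s$ is $f_s$ or a marked monomial, so it is a basis of its graded piece. Hence $t=0$.

Otherwise $c\in\Delta^*$. By \ref{lem:random}$(1)$ and \ref{lem:degrees}$(2)$ we have $u=\bar x_v\bar x_w$ and $\hat u=x_vx_w$. By the same two statements $z\bar x_w$ lies in $\cQ$, and it is unmarked. So $zu=0$ by $(a)$, while $z\hat u\in\Gamma$. Again $t=0$.

$(c)$ A marked $u$ is killed by every variable $y$. By \ref{lem:random}$(2)$, $u$ is a unit multiple of a marked $f_sf_{s'}$ such that $yf_s$ is unmarked. Then $yf_sf_{s'}=0$ by $(a)$ or $(b)$.

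Every monomial outside $\cA^+$ is either external and outside $\cQ$, or a proper multiple of an external monomial. So all of them vanish, and $\mathfrak b=0$.

Thus $H_\Gamma$ has an open subscheme isomorphic to an open neighbourhood of $Z_0$ in $Y_K\times\A^{\cQ\setminus\Gamma}$. Its projection to $Y_K$ is smooth and surjective.
\end{proof}

\section{The main component $\stZ_G$}

In this section we use towers again. The upper level now consists of copies of the quadric cone, which for $M=\Z/4\Z$ appears in \cite[Section 3.1]{To}.

\begin{lem}\label{lem:cone}
Let $q\ge5$, and give $x,y,z$ the degrees $1,2,-1$ in $\Z/q\Z$. Consider the staircase $\Gamma=\{1,x,y,z,\dots,z^{q-3}\}$ and put
\[
\ell_1=x^2/y,\quad\ell_2=xy/z^{q-3},\quad\ell_3=yz/x,\quad\ell_4=z^{q-2}/y,\qquad t_i=t(\ell_i).
\]
Then $\ell_1,\ell_2,\ell_3$ is a basis of $L$, and $P_\Gamma$ is generated by $t_1,\dots,t_4$ with the single relation $t_1t_3=t_2t_4$.
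\end{lem}

\begin{proof}
The exponents of $\ell_1,\ell_2,\ell_3$ have determinant $q$, which gives the first claim. In the universal algebra write $xz=\alpha$ and $y^2=\beta z^{q-4}$. Computing $x^2z$, $xyz$ and $y^2z$ in two ways gives $\alpha=t_1t_3=t_2t_4$ and $\beta=t_2t_3$. Moreover $xz^i=\alpha z^{i-1}$ and $yz^i=t_3xz^{i-1}$ for $i\ge1$. So the $t_i$ generate $P_\Gamma$ by \ref{pro:chart}. There is no further relation, because $\ell_1\ell_3=\ell_2\ell_4$ already presents the submonoid of $L$ generated by the $\ell_i$.
\end{proof}

\begin{thm}\label{thm:main}
Every toric scheme occurs in $\stZ_G$ for some $G=\mu_N$.
\end{thm}

\begin{proof}
Let $P$ be a finitely generated submonoid of $\Z^d$, which we may assume generates $\Z^d$ as a group. Choose a surjection $\N^r\arr P$, and let $\Lambda$ be the kernel of $\Z^r\arr\Z^d$. After repeating each generator of $P$ sufficiently often, $\Lambda$ is generated by vectors with entries in $\{0,\pm1\}$. Write them as $\mathbf 1_{S_j}-\mathbf 1_{S'_j}$ for $j=1,\dots,k$, with $S_j,S'_j\subseteq\{1,\dots,r\}$.

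Choose distinct primes $p_1,\dots,p_r,q_1,\dots,q_k\ge5$. As lower level take
\[
B=R[w_1,\dots,w_r]/(w_i^{p_i}-c_i),\qquad M_1=\prod_i\Z/p_i\Z,
\]
whose chart is $\A^r$ with coordinates $c_i$. As upper level take the product of the staircases of \ref{lem:cone} for $q_1,\dots,q_k$. Its chart is the product of their charts, by \ref{pro:tower} with $\delta=0$. Write $w_S=\prod_{i\in S}w_i$ and $c_S=\prod_{i\in S}c_i$. On the $j$-th factor define $\delta$ by
\[
\delta(\ell_1)=-\delta(\ell_3)=\deg w_{S_j},\qquad\delta(\ell_2)=-\delta(\ell_4)=\deg w_{S'_j}.
\]
The group $M$ of the tower has squarefree order, so it is cyclic.

The product of $w_S$ and the basis monomial of opposite degree is $c_S$. So by \ref{pro:tower} the chart has coordinates $c_i$ and $u_{j1},\dots,u_{j4}$, with equations
\[
u_{j1}u_{j3}\,c_{S_j}=u_{j2}u_{j4}\,c_{S'_j}\qquad(j=1,\dots,k).
\]
The open subscheme where all the $u_{ji}$ are invertible is $Y\times\Gm^{3k}$, where
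\[
Y=\Spec\Z[c_1,\dots,c_r,u_1^{\pm1},\dots,u_k^{\pm1}]/(c_{S_j}-u_jc_{S'_j}).
\]
On it the torsors are the points where all the $c_i$ are invertible. Indeed this says that the $w_i$ are units, and the equations $xz=t_1t_3$ and $x^2=t_1y$ then make the other variables units.

Since $\vartheta$ is smooth, $\vartheta^{-1}(\stZ_G)$ is the reduced closure of the torsor locus. In $Y$ this closure is the spectrum of the image of $\mathcal O(Y)$ in $\Z[c_1^{\pm1},\dots,c_r^{\pm1}]$, which is $\Z[\N^r+\Lambda]$. The monoid $\N^r+\Lambda$ is the preimage of $P$ under the split surjection $\Z^r\arr\Z^d$, so it is isomorphic to $P\times\Lambda$. Hence $\vartheta^{-1}(\stZ_G)$ has an open subscheme isomorphic to the product of $\Spec\Z[P]$ and a torus.
\end{proof}

\begin{rem}\label{rem:rays}
Take for $P$ a numerical semigroup other than $\N$. Then $\stZ_G\otimes\Q$ is singular along a divisor, with the singularity of the curve $\Spec\Q[P]$. In the toric atlas of $\stZ_G$ this divisor is invariant, so it corresponds to an extremal ray which is not smooth in the sense of \cite[Section 2.2]{To}. Thus every monomial curve singularity is attached to an extremal ray for some cyclic group.
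\end{rem}

\end{document}
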